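\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Nilpotent residues and the Weil algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Esnault's theorem that the algebraic differential characters of a flat logarithmic connection with nilpotent residues have canonical lifts without poles.
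\end{abstract}
\maketitle

\section{Introduction}

By the work of Chern--Simons \cite{ChS} and Cheeger--Simons \cite{CS}, a flat complex bundle on a manifold has secondary classes in $H^{2n-1}(-,\C/\Z(n))$. Their algebraic counterpart is due to Esnault \cite{E2}, \cite{ADC}. Let $X$ be a smooth variety over a field $k$ of characteristic $0$, let $D=\sum_jD_j$ be a strict normal crossings divisor, and let $\sK_n$ be the Zariski sheaf of Milnor $K$-groups. A bundle $E$ with a connection $\nabla$, logarithmic along $D$, has classes
$$
c_n(E,\nabla)\in AD^n(X,D)=\HH^n\bigl(X,\sK_n\xrightarrow{d\log}\Omega^n_X(\log D)\to\dots\to\Omega^{2n-1}_X(\log D)\bigr),
$$
which lift the Chern classes of $E$ in $CH^n(X)=H^n(X,\sK_n)$. One writes $AD^n(X)$ if $D$ is empty. The kernel of $d:AD^n(X)\to H^0(X,\Omega^{2n}_X)$ is
$$
AD^n_\infty(X)=\HH^n\bigl(X,\sK_n\to\Omega^n_X\to\dots\to\Omega_X^{\dim X}\bigr).
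$$
This note gives a new proof of the following theorem.

\begin{thm}[{Esnault \cite[Theorem~1.1]{Nil}}]\label{main}
Suppose that $\nabla$ is flat and that its residue $\Gamma_j$ along each $D_j$ is nilpotent. Then the classes $c_n(E,\nabla)\in AD^n(X,D)$, $n\ge1$, have canonical lifts
$$c_n(E,\nabla,\Gamma)\in AD^n_\infty(X)\subset AD^n(X),$$
for which the Whitney product formula holds.
\end{thm}

We also obtain the complements in \cite[Theorem~3.9]{Nil}, on pull-back, enlargement of $D$ and restriction to the strata of $D$. The \'etaleness assumption made there for pull-backs is not needed; see Theorem~\ref{full}.

\begin{cor}\label{analytic}
If $k=\C$, the Cheeger--Chern--Simons classes of $(E,\nabla)|_{X\setminus D}$ have canonical lifts to $H^{2n-1}(X_{\rm an},\C/\Z(n))$, which inherit all these properties.
\end{cor}

Lifts as in the corollary were constructed by Iyer and Simpson \cite{IS} for $D$ smooth, and by Deligne in general. Deligne subtracts the polar part of $\nabla$ locally and glues by a partition of unity. His construction is written out in \cite{IS2}, whose main theorem is that these classes are torsion for $X$ projective and $n\ge2$. These methods are transcendental and do not give classes in $AD^n(X)$.

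The only earlier algebraic construction we know is that of \cite{Nil}. It filters $E$ on every stratum of $D$, attaches subvarieties of the flag bundle to these filtrations, and applies a splitting principle to a complex assembled from all the strata. Relating the filtrations is delicate. For example, if $N\neq0$ is a nilpotent $2\times2$ matrix, the residues of $d+(N\otimes1)\frac{dx}{x}+(1\otimes N)\frac{dy}{y}$ have two distinct planes as kernels, so the common refinement asked for in \cite[Claim~2.4]{Nil} does not exist. We use no statement of \cite{Nil}, and we do not compare our lifts with the earlier constructions.

Our proof needs no complex indexed by the strata, no compatibility between filtrations and no gluing. The class $c_n(E,\nabla)$ is obtained from a class which depends only on $E$, by evaluating the Weil algebra $W(E)$ at $\nabla$. A section $w$ of $W(E)$ is a form depending polynomially on a variable connection $\delta$ and its derivative. We keep those $w$ for which, along $D$,
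$$w(\delta+bN)=w(\delta)$$
whenever $N$ is a combination of residues, horizontal for $\delta$, and $b$ is a one-form. This subalgebra contains the Chern forms, because $N$ is nilpotent. It has no poles at $\nabla$, because one may take $b=dx/x$. It is quasi-isomorphic to $W(E)$, because the usual contraction of $W(E)$ preserves it when suitably centered. So the universal class already lives on the subalgebra, and its value at $\nabla$ is the lift. Section~2 recalls the universal class, and Section~3 proves these three assertions.

\medskip
\noindent{\it Acknowledgement:} The Weil algebra of a bundle is due to Beilinson and Kazhdan \cite{BK}, and its algebraic universal class to Esnault \cite{ADC}. The centers of our contractions are algebraic versions of Deligne's local connections. Kernel filtrations of residues are used in \cite{IS} and \cite{Nil}, and residues of Chern--Simons forms are studied in \cite[Theorem~6.1.1]{BE}. What is new here, as far as we know, is the subalgebra of Definition~\ref{sub} and its use.

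\section{Weil algebras}

This section presents the universal construction of \cite{BK} and \cite{ADC} in the form we need. Residues play no role in it. Varieties are smooth over $k$, and $\Omega_X$ is the de Rham complex over $k$. The various definitions of $\sK_n$ in use agree by \cite{Ke}.

By a {\it dga on $X$} we mean a Zariski sheaf $A$ of graded commutative differential algebras, in degrees $\ge0$, with a morphism $\Omega_X\to A$. An {\it $A$-connection} on $E$ is a $k$-linear map $E\to A^1\otimes_{\sO_X}E$ satisfying the Leibniz rule. A filtration on $A$ is a decreasing multiplicative filtration by subcomplexes $F^pA\subset A^{\ge p}$ such that $\Omega_X^{\ge p}$ maps to $F^pA$. Unless another one is specified, we take $F^pA=A^{\ge p}$. Put
\begin{align*}
AD^n(A)&=\HH^n\bigl(X,\sK_n\to F^nA^n\to\dots\to F^nA^{2n-1}\bigr)\\
&=\HH^{2n}\bigl(X,\operatorname{cone}(\sK_n[-n]\oplus F^nA^{\ge2n}\to F^nA)[-1]\bigr).
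\end{align*}
For $A=\Omega_X(\log D)$ this is $AD^n(X,D)$. Write $\sK_nA$ for the untruncated complex $\sK_n\to F^nA^n\to F^nA^{n+1}\to\cdots$, and $Z^n(A)$ for the closed global sections of $F^nA^{2n}$. The two descriptions give exact sequences
\begin{gather}
0\to\HH^n(X,\sK_nA)\to AD^n(A)\xrightarrow{d}Z^n(A)\to\HH^{n+1}(X,\sK_nA),\label{seq1}\\
\HH^{2n-1}(X,F^nA)\to AD^n(A)\to H^n(X,\sK_n)\oplus Z^n(A)\to\HH^{2n}(X,F^nA).\label{seq2}
\end{gather}
Beilinson's product on the cone, as in \cite[Definition~2.1.1]{ADC}, makes $AD(A)=\bigoplus_nAD^n(A)$ a ring. It is functorial in $X$ and in the filtered dga $A$, and the maps to $\sK$-cohomology and to closed forms are multiplicative. Signs are normalized so that the class in $AD^1(A)$ of a line bundle with an $A$-connection maps to its first Chern class and to its curvature.

Let $E^\bullet$ be a bundle $E$ of rank $r$ with a finite filtration by subbundles. Connections and endomorphisms of $E^\bullet$ are those of $E$ which preserve the filtration. We write $E$ when the filtration is trivial; other filtrations are needed only for the Whitney and restriction formulas.

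\begin{defn}
The {\it Weil algebra} $W=W(E^\bullet)$ is the dga on $X$ carrying the universal connection $\nabla^u$ on $E^\bullet$. In a local frame compatible with the filtration, $W$ is freely generated over $\Omega_X$ by the entries of the block triangular matrix $\theta$ of $\nabla^u$, in degree $1$, and by their differentials. A change of frame acts by $\theta\mapsto g^{-1}\theta g+g^{-1}dg$. We let $F^pW$ be the $p$-th power of the ideal $W^{>0}$. The {\it Chern form} $P_n\in Z^n(W)$ is the part of degree $2n$ of $\det(1+d\theta+\theta\wedge\theta)$.
\end{defn}

Thus an $A$-connection $\delta$ on $E^\bullet$ is the same as a morphism $W\to A$ of dga's on $X$, which we write $w\mapsto w(\delta)$. The Weil algebra is functorial for pull-back, and there are filtered morphisms
\begin{equation}\label{maps}
W(E)\longrightarrow W(E^\bullet)\longleftarrow W(\gr^sE).
\end{equation}

\begin{claim}\label{poincare}
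The inclusion $\Omega_X^{\ge p}\to F^pW$ is a quasi-isomorphism for all $p$.
\end{claim}
\begin{proof}
Locally, choose an $\Omega_X$-connection $\nabla^0$ on $E^\bullet$, and define
\begin{equation}\label{homotopy}
H:W\to W[t,dt]=W\otimes_k\Omega_{k[t]},\qquad H(w)=w\bigl((1-t)\nabla^0+t\nabla^u\bigr).
\end{equation}
The entries $a$ of $\nabla^u-\nabla^0$ and their differentials generate $W$ over $\Omega_X$, and $H(a)=ta$, $H(da)=dt\wedge a+t\,da$. So $H$ maps $F^pW$ to $(F^pW)[t,dt]$. Then $\int_0^1H$ is a homotopy on $F^pW$ between the identity and the retraction $w\mapsto w(\nabla^0)$ onto $\Omega_X^{\ge p}$.
\end{proof}

\begin{prop}[cf.\ \cite{ADC}]\label{universal}
Every bundle $E$ has a canonical class $c^W(E)=\sum_nc_n^W(E)$ in $AD(W(E))$, compatible with pull-back, such that:
\begin{enumerate}
\item[(a)] $dc^W_n(E)=P_n$;
\item[(b)] for a filtration $E^\bullet$, one has $c^W(E)=\prod_sc^W(\gr^sE)$ in $AD(W(E^\bullet))$, via \eqref{maps};
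\item[(c)] evaluation at a flat logarithmic connection $\nabla$ sends $c_n^W(E)$ to the class $c_n(E,\nabla)$ in $AD^n(X,D)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use two standard facts. First, bundles on smooth simplicial schemes have functorial Chern classes in $H^n(-,\sK_n)$ satisfying the Whitney formula (the construction of \cite{Gi}, applied to the $\sK$-cohomology of \cite{Ro}). Second, for the simplicial classifying scheme of a linear algebraic group $G$, one has functorially
\begin{equation}\label{bott}
H^q(BG,\Omega^p)=H^{q-p}\bigl(G,S^p(\operatorname{Lie}G)^*\bigr),
\end{equation}
which is zero for $q<p$ (\cite{Bo}, \cite{To}).

Let $G\subset GL_r$ be a block triangular group, and $\sE^\bullet$ the universal filtered bundle on $BG$. By Claim~\ref{poincare} and \eqref{bott}, the first term of \eqref{seq2} vanishes for $A=W(\sE^\bullet)$. So a class in $AD^n(W(\sE^\bullet))$ is determined by its images in $\sK$-cohomology and in closed forms.

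For the Borel subgroup, the pair $(c_n(\sE),P_n)$ comes from such a class, namely the $n$-th elementary symmetric function of the classes of the line bundles with connection $(\gr^s\sE,\gr^s\nabla^u)$. For $G=GL_r$, the obstruction to lifting this pair lies in $\HH^{2n}(BG,\Omega^{\ge n})$, which by \eqref{bott} is the space of invariant polynomials of degree $n$. The obstruction vanishes on the Borel subgroup, hence on the diagonal torus, hence is zero. This defines $c_n^W(\sE)$, satisfying (a). The two sides of (b) have the same images in $\sK$-cohomology and in closed forms, so (b) holds on every $BG$ as above.

Now cover $X$ by open sets with frames of $E$. The \v Cech nerve of the cover maps to $BGL_r$ and computes the cohomology of $X$. We define $c_n^W(E)$ by pull-back. Two such framed covers are both contained in their union, so they give the same class. Functoriality and (a) follow, and so does (b), on taking frames compatible with the filtration.

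Finally, evaluating $c^W$ at connections with values in arbitrary dga's gives classes which are functorial in the variety and in the dga, satisfy the Whitney formula, and are the tautological ones in rank one. By the splitting principle \cite[Section~3]{ADC}, these properties characterize the classes $c_n(E,\nabla)$. This is (c).
\end{proof}

\section{Residues}

Points $z\in X$ need not be closed. We write $E(z)$ for the fiber of $E$ over the residue field $k(z)$. If $B$ is a dga on $\operatorname{Spec}k(z)$ and $\delta$ is a $B$-connection on $E^\bullet(z)$, then every section $w$ of $W(E^\bullet)$ near $z$ has, by pull-back, a value $w(\delta)\in B$.

\begin{defn}\label{sub}
A {\it marking} $\fn$ of $E^\bullet$ assigns to each point $z$ a set $\fn_z$ of nilpotent endomorphisms of $E^\bullet(z)$. A {\it test} at $z$ consists of an $N\in\fn_z$, a dga $B$ on $\operatorname{Spec}k(z)$, an element $b\in B^1$, and a $B$-connection $\delta$ on $E^\bullet(z)$ for which $N$ is horizontal. We let
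$$W(E^\bullet,\fn)\subset W(E^\bullet)$$
be the sheaf of those $w$ which satisfy
\begin{equation}\label{test}
w(\delta+bN)=w(\delta)
\end{equation}
for all tests at all points of their domain. A connection without poles on $E^\bullet$, defined over an open set $V$, is {\it adapted} if for all $z\in V$ the elements of $\fn_z$ are horizontal for its pull-back to $\operatorname{Spec}k(z)$. The marking is {\it admissible} if adapted connections exist locally on $X$.
\end{defn}

Both sides of \eqref{test} are morphisms of differential graded algebras in $w$, and they agree on $\Omega_X$. So $W(E^\bullet,\fn)$ is a dga on $X$. We give it the filtration induced from $W(E^\bullet)$.

\begin{claim}\label{chern}
The Chern forms $P_n$ lie in $W(E^\bullet,\fn)$.
\end{claim}
\begin{proof}
In a test, $\delta$ and $\delta+bN$ preserve the filtration of $E(z)$ by the subspaces $\Ker N^i$, and induce the same connection on its graded pieces. So their curvatures are block triangular with the same diagonal blocks.
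\end{proof}

\begin{claim}\label{contract}
If $\fn$ is admissible, then $\Omega_X^{\ge p}\to F^pW(E^\bullet,\fn)$ is a quasi-isomorphism for all $p$.
\end{claim}
\begin{proof}
Take $\nabla^0$ adapted in \eqref{homotopy}. Given a test $(N,B,b,\delta)$, put $\delta_t=(1-t)\nabla^0+t\delta$. Then $(N,B[t,dt],tb,\delta_t)$ is again a test. For $w$ in $W(E^\bullet,\fn)$ we get
$$(Hw)(\delta+bN)=w(\delta_t+tbN)=w(\delta_t)=(Hw)(\delta)\quad\text{in }B[t,dt].$$
Thus the coefficients of $t^i$ and $t^idt$ in $Hw$ lie in $W(E^\bullet,\fn)$, and the homotopy $\int_0^1H$ preserves $F^pW(E^\bullet,\fn)$.
\end{proof}

\begin{prop}\label{lift}
If $\fn$ is admissible, the ring homomorphism
$$AD(W(E^\bullet,\fn))\to AD(W(E^\bullet))$$
is injective, and its image contains $c^W(E)$.
\end{prop}
\begin{proof}
Compare the sequences \eqref{seq1} for the two algebras. The groups $\HH^i(X,\sK_nA)$ are the same, by Claims~\ref{poincare} and~\ref{contract}, and the map on $Z^n$ is injective. So the map on $AD^n$ is injective, and its image consists of the classes $c$ such that $dc$ lies in $W(E^\bullet,\fn)$. Now apply Proposition~\ref{universal}(a) and Claim~\ref{chern}.
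\end{proof}

We keep the name $c^W(E)$ for the unique lift. An admissible marking of $E^\bullet$ induces admissible markings of $E$ and of the $\gr^sE$. A test for $E^\bullet$ induces tests for these bundles, so the maps \eqref{maps} respect the subalgebras. By Proposition~\ref{universal}(b) and injectivity, the images of the lifts satisfy
\begin{equation}\label{whitney}
c^W(E)=\prod_sc^W(\gr^sE)\quad\text{in }AD(W(E^\bullet,\fn)).
\end{equation}

Now let $\nabla$ be a flat connection on $E^\bullet$, logarithmic along $D$, with nilpotent residues $\Gamma_j$. For a set $I$ of indices, put $D_I=\bigcap_{j\in I}D_j$, and let $\partial D_I$ be the divisor cut out on $D_I$ by the other components. Choose local equations $x_j$ of the $D_j$. The dga $\Omega_X(\log D)|_{D_I}$ is then the exterior algebra over $\Omega_{D_I}(\log\partial D_I)$ on the closed forms $b_j=dx_j/x_j$, $j\in I$. So locally
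\begin{equation}\label{polar}
\nabla|_{D_I}=\delta_I+\sum_{j\in I}b_j\Gamma_j,
\end{equation}
where $\delta_I$ is a connection on $E^\bullet|_{D_I}$, logarithmic along $\partial D_I$, whose residues are the restrictions of the $\Gamma_l$, $l\notin I$. Expanding $\nabla^2=0$ in the $b_j$ gives, on $D_I$,
\begin{equation}\label{flat}
\delta_I^2=0,\qquad\delta_I(\Gamma_j)=0,\qquad[\Gamma_i,\Gamma_j]=0\qquad(i,j\in I).
\end{equation}
Let $\fn(\nabla)_z$ be the $k$-span of the $\Gamma_j(z)$ with $z\in D_j$. Its elements are nilpotent since the residues commute, so $\fn(\nabla)$ is a marking.

\begin{claim}\label{nopoles}
Evaluation at $\nabla$ maps $W(E^\bullet,\fn(\nabla))$ to $\Omega_X\subset\Omega_X(\log D)$.
\end{claim}
\begin{proof}
Let $z$ be the generic point of $D_j$, let $B=\Omega_X(\log D)\otimes k(z)$, and let $\delta=\delta_{\{j\}}$. By \eqref{flat}, $(\Gamma_j(z),B,b_j,\delta)$ is a test. So the image of $w(\nabla)$ in $B=\Omega_{k(z)}\oplus b_j\wedge\Omega_{k(z)}$ is
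$$w(\delta+b_j\Gamma_j)=w(\delta)\in\Omega_{k(z)}.$$
Thus the logarithmic form $w(\nabla)$ has zero residue along every $D_j$, and is regular.
\end{proof}

\begin{claim}\label{admissible}
The marking $\fn(\nabla)$ is admissible.
\end{claim}
\begin{proof}
Near a closed point $z$, choose a connection $\nabla^1$ on $E^\bullet$ without poles. For $a\in\Omega^1_X\otimes\sE nd(E^\bullet)$, the connection $\nabla^1+a$ is adapted if
$$[a|_{D_j},\Gamma_j]=-\nabla^1(\Gamma_j)\quad\text{in }\Omega^1_{D_j}\otimes\sE nd(E)\text{ for all }j.$$
This is an $\sO_{X,z}$-linear system for $a$. By faithful flatness it suffices to solve it over the completion $k(z)[[x_1,\dots,x_d]]$, in which $D$ is given by $x_1\cdots x_m=0$. There we use the classical normal form (cf.\ \cite{De}, \cite{GL}), whose proof we recall.

Let $\fm$ be the maximal ideal and $\hat E$ the completed stalk. The operators $L_i=\nabla_{x_i\partial/\partial x_i}$ on $\hat E$ commute. They act on $E(z)$ by $\Gamma_i(z)$ if $i\le m$, and by $0$ otherwise. Their sum $L$ acts on $\fm^q\hat E/\fm^{q+1}\hat E$ as $q$ plus a nilpotent operator. So $L$ is bijective on $\fm\hat E$ and $L^r\hat E\subset\fm\hat E$, whence $\hat E=\Ker L^r\oplus\fm\hat E$. The $L_i$ preserve $\Ker L^r\cong E(z)$. A basis of this space is therefore a frame of $\hat E$ in which
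\begin{equation}\label{normal}
\nabla=d+\sum_{i\le m}N_i\frac{dx_i}{x_i}
\end{equation}
with constant matrices $N_i$. The same argument shows that each $\hat E^s$ is generated by $\hat E^s\cap\Ker L^r$. So the trivial connection $d$ of this frame preserves the filtration, and the residues $\Gamma_i=N_i$ are horizontal for it. Hence $a=d-\nabla^1$ is a formal solution.
\end{proof}

\begin{defn}\label{classes}
We define $c_n(E,\nabla,\Gamma)\in AD^n(X)$ to be the image of
$$c_n^W(E)\in AD^n\bigl(W(E,\fn(\nabla))\bigr)$$
under evaluation at $\nabla$, and we put $c=\sum_nc_n$.
\end{defn}

This makes sense by Proposition~\ref{lift} and Claims~\ref{nopoles} and~\ref{admissible}, and it involves no choice.

To state the restriction formula, let $E_I^s\subset E|_{D_I}$ be the common kernel of the monomials of degree $s$ in the $\Gamma_j$, $j\in I$. This is the canonical filtration of \cite{Nil}. By \eqref{normal} it is a finite filtration by subbundles. By \eqref{flat} it is preserved by $\delta_I$, and the $\Gamma_j$, $j\in I$, act by zero on its graded pieces. So $\nabla|_{D_I}$ induces on $\gr E_I$ a flat connection $\nabla_I$, logarithmic along $\partial D_I$, with nilpotent residues $\Gamma_I$. The following statement contains Theorem~\ref{main}.

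\begin{thm}\label{full}
Let $X$ be smooth over a field of characteristic $0$, and let $(E,\nabla)$ be flat, with logarithmic poles and nilpotent residues along a strict normal crossings divisor $D$.
\begin{enumerate}
\item For $n\ge1$, the class $c_n(E,\nabla,\Gamma)$ lies in $AD^n_\infty(X)$ and maps to $c_n(E,\nabla)$ in $AD^n(X,D)$.
\item For an exact sequence $0\to(E',\nabla')\to(E,\nabla)\to(E'',\nabla'')\to0$ of such bundles with connection,
$$c(E,\nabla,\Gamma)=c(E',\nabla',\Gamma')\cdot c(E'',\nabla'',\Gamma'').$$
\item Let $f:Y\to X$ be a morphism with $Y$ smooth, and let $D'\supset f^{-1}(D)_{\rm red}$ be a strict normal crossings divisor. Regard $f^*\nabla$ as logarithmic along $D'$, with residues $\Gamma'$. Then
$$f^*c(E,\nabla,\Gamma)=c(f^*E,f^*\nabla,\Gamma').$$
In particular, enlarging $D$ does not change the classes.
\item One has $c(E,\nabla,\Gamma)|_{D_I}=c(\gr E_I,\nabla_I,\Gamma_I)$.
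\end{enumerate}
\end{thm}
\begin{proof}
(1) We have $dc_n(E,\nabla,\Gamma)=P_n(\nabla)$, which is zero since $\nabla$ is flat. The second assertion is Proposition~\ref{universal}(c).

(2) Let $E^\bullet$ be the filtration $0\subset E'\subset E$, and evaluate \eqref{whitney}, for $\fn=\fn(\nabla)$, at $\nabla$.

(3) Write $f^*D_j=\sum_lm_{lj}D'_l$. Then $\Gamma'_l=\sum_jm_{lj}f^*\Gamma_j$, so a test for $\fn(f^*\nabla)$ at $y$ is also a test for $\fn(\nabla)$ at $f(y)$. Hence pull-back maps $W(E,\fn(\nabla))$ to $W(f^*E,\fn(f^*\nabla))$. It sends $c^W(E)$ to $c^W(f^*E)$ by the injectivity in Proposition~\ref{lift}, and it commutes with evaluation.

(4) Let $\fn$ be the restriction of $\fn(\nabla)$ to the points of $D_I$. It is a marking of $E_I^\bullet$. It is admissible, because the restriction to $D_I$ of an adapted connection commutes with the $\Gamma_j$, $j\in I$, and so preserves $E_I^\bullet$.

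Let $w$ be a section of $W(E_I^\bullet,\fn)$. By \eqref{flat} and \eqref{test}, we may remove the terms $b_j\Gamma_j$ from \eqref{polar} one at a time. This gives $w(\nabla|_{D_I})=w(\delta_I)$ at the generic points of $D_I$, hence everywhere, as $\Omega_X(\log D)|_{D_I}$ is locally free. Since $\fn(\delta_I)\subset\fn$, Claim~\ref{nopoles} applied to $\delta_I$ shows that this form lies in $\Omega_{D_I}$. So evaluation at $\nabla|_{D_I}$ is a morphism $W(E_I^\bullet,\fn)\to\Omega_{D_I}$. On sections coming from $W(E,\fn(\nabla))$ it is evaluation at $\nabla$ followed by restriction. On sections coming from a graded piece it is evaluation at $\nabla_I$. Applying it to \eqref{whitney} gives
$$c(E,\nabla,\Gamma)|_{D_I}=\prod_sc(\gr^sE_I,\nabla_I,\Gamma_I),$$
and we conclude by (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{analytic}]
The regulator $AD^n_\infty(X)\to H^{2n-1}(X_{\rm an},\C/\Z(n))$ of \cite{E2}, \cite{ADC} is compatible with pull-backs and products, and sends the classes of a flat connection without poles to its Cheeger--Chern--Simons classes. Apply it to Theorem~\ref{full}.
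\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A. Beilinson, D. Kazhdan, {\it Flat projective connections}, unpublished manuscript.

\bibitem{BE} S. Bloch, H. Esnault, {\it Algebraic Chern--Simons theory}, Amer. J. Math. {\bf 119} (1997), 903--952.

\bibitem{Bo} R. Bott, {\it On the Chern--Weil homomorphism and the continuous cohomology of Lie groups}, Adv. Math. {\bf 11} (1973), 289--303.

\bibitem{CS} J. Cheeger, J. Simons, {\it Differential characters and geometric invariants}, in Geometry and Topology, Lecture Notes in Math. {\bf 1167}, Springer, 1985, 50--80.

\bibitem{ChS} S.-S. Chern, J. Simons, {\it Characteristic forms and geometric invariants}, Ann. of Math. {\bf 99} (1974), 48--69.

\bibitem{De} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163}, Springer, 1970.

\bibitem{E2} H. Esnault, {\it Characteristic classes of flat bundles, II}, $K$-Theory {\bf 6} (1992), 45--56.

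\bibitem{ADC} H. Esnault, {\it Algebraic differential characters}, in Regulators in Analysis, Geometry and Number Theory, Progr. Math. {\bf 171}, Birkh\"auser, 2000, 89--115; arXiv:alg-geom/9611018.

\bibitem{Nil} H. Esnault, {\it Algebraic differential characters of flat connections with nilpotent residues}, arXiv:0710.5363 (2007).

\bibitem{GL} R. G\'erard, A. H. M. Levelt, {\it Sur les connexions \`a singularit\'es r\'eguli\`eres dans le cas de plusieurs variables}, Funkcial. Ekvac. {\bf 19} (1976), 149--173.

\bibitem{Gi} H. Gillet, {\it Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. Math. {\bf 40} (1981), 203--289.

\bibitem{IS} J. N. Iyer, C. Simpson, {\it Regulators of canonical extensions are torsion: the smooth divisor case}, arXiv:0707.0372 (2007).

\bibitem{IS2} J. N. Iyer, C. Simpson, {\it Torsion of extended Chern--Simons classes for canonical extensions of flat bundles}, arXiv:2608.20877 (2026).

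\bibitem{Ke} M. Kerz, {\it The Gersten conjecture for Milnor $K$-theory}, Invent. Math. {\bf 175} (2009), 1--33.

\bibitem{Ro} M. Rost, {\it Chow groups with coefficients}, Doc. Math. {\bf 1} (1996), 319--393.

\bibitem{To} B. Totaro, {\it Hodge theory of classifying stacks}, Duke Math. J. {\bf 167} (2018), 1573--1621; arXiv:1703.03545.

\end{thebibliography}

\end{document}
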